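\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Mukai}{\mathrm{II}_{4,20}}
\newcommand{\Leech}{\mathbb L}
\newcommand{\one}{\mathbf 1}

\title[A short proof of Mongardi's conjecture]{A Short Proof of Mongardi's Conjecture for Hyperk\"ahler Manifolds of $K3^{[n]}$ Type}
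\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group of symplectic automorphisms of a manifold of $K3^{[n]}$ type determines a coinvariant sublattice $S$ of the Leech lattice. Mongardi conjectured, and Fu, Wang and Zheng recently proved, that $\rk S+\ell(A_S)<24$. We give a short proof that treats all $n\geq2$ at once and uses no computer-aided classification. If equality held, then for $p=2$ or $p=3$ the Mukai vector would determine a discriminant class of $S$ of order $p$. By passing to a Sylow $p$-subgroup, we find a vector of norm at most $4$ in this class, and such a vector produces a numerical wall for every $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $X$ be a hyperk\"ahler manifold of $K3^{[n]}$ type, and let $G$ be a finite group of automorphisms of $X$ that preserve the holomorphic symplectic form. For K3 surfaces, Mukai \cite{Mukai} described these groups in terms of the Mathieu group $M_{23}$. For $n\geq2$, the relevant group is the Conway group $\Co_0=O(\Leech)$, where $\Leech$ is the positive-definite Leech lattice.

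The link is the coinvariant lattice $S_G(X)$, the orthogonal complement of $H^2(X,\Z)^G$ in $H^2(X,\Z)$. There is an embedding $G\subset\Co_0$ for which $S_G(X)(-1)$ is isomorphic to $S=(\Leech^G)^\perp$; see \S\ref{sec:walls}. We call $S$ the associated Leech coinvariant lattice. It satisfies $\rk S\leq20$ and $\rk S+\ell(A_S)\leq24$, where $\ell(A_S)$ is the least number of generators of the discriminant group. Huybrechts \cite[Theorem~0.2]{Huybrechts} and Mongardi \cite[Theorem~29 and Lemma~30]{Mongardi} showed that a coinvariant sublattice of $\Leech$ of rank at most $20$ arises in this way whenever the second inequality is strict. Mongardi expected that no others do \cite[Conjecture~32]{Mongardi}.

\begin{conj}[Mongardi]\label{conj}
A lattice $S$ with $\rk S+\ell(A_S)=24$ is never the Leech coinvariant lattice associated with a finite symplectic action on a manifold of $K3^{[n]}$ type, $n\geq2$.
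\end{conj}

Mongardi treated groups of prime order, and H\"ohn and Mason settled $n=2$ \cite[Theorem~8.6]{HMtwo}. The full conjecture was proved by Fu, Wang and Zheng \cite{FWZ}. They bound the minimum norms of discriminant classes well enough to leave only $n\in\{2,3,4,5,7\}$, and then exclude these values separately. The second step relies on three computer-aided classifications: that of \cite{HMtwo} for $n=2$, that of Billi, Muller and Wawak \cite{BMW} for $n=3$, and the list of the $290$ fixed-point sublattices of $\Leech$ \cite{HM}, with its inclusion and coordinate data, for $n=4,7$. An independent unpublished proof by Brandhorst and Muller is mentioned in \cite{FWZ}; we have not seen it.

We give a proof that needs none of these classifications and makes no case distinction on $n$.

\begin{theorem}[Fu--Wang--Zheng]\label{thm:main}
Let $n\geq2$, let $G$ be a finite group of symplectic automorphisms of a manifold $X$ of $K3^{[n]}$ type, and let $S$ be the associated Leech coinvariant lattice. Then $\rk S\leq20$ and $\rk S+\ell(A_S)<24$.
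\end{theorem}

The proof rests on one bound. Suppose that $\rk S+\ell(A_S)=24$. Then all inner products in $\Leech^G$ have a common prime divisor, and the smallest such prime $p$ is $2$ or $3$. We show that \emph{every class of order $p$ in $A_S$ contains a vector of norm at most $4$}. Gluing such a vector to $v/p$, where $v$ is the Mukai vector, gives a numerical wall whatever the value of $v^2>0$. To prove the bound, we replace $G$ by a Sylow $p$-subgroup. For $p=2$, a central involution moves the problem to the Barnes--Wall lattice, where it can be solved in coordinates. For $p=3$, we bound $(x-gx)^2$ by an affine function of the trace of $g$ and average over the group.

Several ideas come from earlier work. The passage from short representatives to walls is due to Mongardi \cite[Proposition~31]{Mongardi}, and we use it as sharpened in \cite[Proposition~3.3]{FWZ}. From \cite[\S~3.2]{FWZ} we take the idea of combining group averages with short representatives in $\Leech/2\Leech$, including the argument that $p\leq3$. Averaging the weights of parity patterns is taken from \cite[Proposition~4.6]{FWZ}. The division by the three types of involutions, and the lifting of vectors across $E_8(2)$, were used for a different problem in \cite[\S~3.1]{FWZstable}. We prove what we need of these arguments here. The new ingredients are the use of Sylow subgroups to bound a discriminant class, Proposition~\ref{prop:bw}, and the trace estimate~\eqref{eq:trace}.

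Section~\ref{sec:prelim} states the known results that we use. Section~\ref{sec:bounds} proves the bound for $p=2$ and $p=3$, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The material of this section is standard.

\subsection{Lattices and discriminant groups}

The norm of a vector $x$ is $x^2=(x,x)$. For an even lattice $L$, we write $L^\vee$ for the dual lattice, $A_L=L^\vee/L$ for the discriminant group, and $L(m)$ for $L$ with the form scaled by $m$. We regard a class $\xi\in A_L$ as a subset of $L^\vee$. The content $\cont(L)$ is the greatest common divisor of all inner products in $L$.

For a prime $p$, the $p$-torsion subgroup of $A_L$ is $A_L[p]=(L^\vee\cap\frac1pL)/L$. Hence
\begin{equation}\label{eq:content}
 \dim_{\F_p}A_L[p]=\rk L\quad\Longleftrightarrow\quad p\mid\cont(L).
\end{equation}
The length $\ell(A_L)$ is the largest of the numbers $\dim_{\F_p}A_L[p]$.

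Let $L$ and $L'$ be nondegenerate sublattices of a unimodular lattice $N$, each the orthogonal complement of the other. The orthogonal projections $N\to L^\vee$ and $N\to L'^\vee$ are surjective, and they induce isomorphisms $A_L\simeq N/(L\oplus L')\simeq A_{L'}$ \cite[Proposition~1.6.1]{Nikulin}. We refer to this as unimodular gluing.

\subsection{The Leech lattice}

For a subgroup $H\subset\Co_0$, put $S_H=(\Leech^H)^\perp\subset\Leech$, and write $S_g$ when $H=\langle g\rangle$. If $x\in S_H^\vee$ is the projection of $\lambda\in\Leech$, then $x-gx=\lambda-g\lambda$ for $g\in H$. Thus
\begin{equation}\label{eq:action}
 gx\in x+S_H\quad(g\in H),\qquad\text{and}\qquad\sum_{g\in H}gx=0.
\end{equation}

\begin{lemma}[{Conway; \cite[Chapter~12, Theorem~2]{SPLAG}}]\label{lem:modtwo}
The shortest vectors in a nonzero class of $\Leech/2\Leech$ form either a single pair $\pm w$ of norm $4$ or $6$, or $24$ mutually orthogonal pairs of norm $8$.
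\end{lemma}

The norm modulo $4$ is constant on each class of $\Leech/2\Leech$. So if $\tau\in\Leech^H$ and $\tau^2\equiv2\pmod4$, then $H$ preserves the pair $\pm w$ of norm $6$ in $\tau+2\Leech$. A vector negated by an element of $H$ is orthogonal to $\Leech^H$. Therefore
\begin{equation}\label{eq:six}
 \tau\equiv w\pmod{2\Leech},\qquad w^2=6,\qquad w\in\Leech^H\ \text{ or }\ w\in S_H.
\end{equation}

We need the following classical facts about single elements of $\Co_0$. See \cite[Chapters~4 and~10]{SPLAG}, \cite[Table~I]{Kondo} for the characteristic polynomials, and \cite{HaradaLang} for the fixed lattices. Here $BW_{16}$ and $K_{12}$ are the Barnes--Wall and Coxeter--Todd lattices, both of minimum norm $4$, and $D_{12}^+=D_{12}+\Z(\frac12,\ldots,\frac12)$.

\begin{lemma}\label{lem:elements}
Let $g\in\Co_0$ satisfy $\Leech^g\neq0$.
\begin{enumerate}
\item If $g$ has order $2$, then $(\Leech^g,S_g)$ is one of
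\[
 (BW_{16},E_8(2)),\qquad(E_8(2),BW_{16}),\qquad(D_{12}^+(2),D_{12}^+(2)).
\]
\item If $g$ has order $3$, then $\tr g\in\{6,0,-3\}$. If $\tr g=6$, then $S_g\simeq K_{12}$. If $\tr g=0$, then $\Leech^g\simeq E_8(3)$.
\item If $g$ has order $9$ and $\rk\Leech^g\geq4$, then its characteristic polynomial is $\Phi_1^4\Phi_3\Phi_9^3$, where $\Phi_m$ is the $m$-th cyclotomic polynomial.
\end{enumerate}
\end{lemma}

We also use that the squared covering radii of $E_8(2)$ and $K_{12}$ are $2$ and $\frac83$ \cite[Chapter~4, \S\S~8--9]{SPLAG}.

\subsection{The Barnes--Wall lattice}\label{sec:bw}

Let $\Omega=\F_2^4$, and identify subsets of $\Omega$ with functions $\Omega\to\F_2$. The Reed--Muller codes $\RM_1$ and $\RM_2$ consist of the polynomial functions of degree at most $1$ and at most $2$. They are dual to each other and have minimum weights $8$ and $4$. In particular, $\RM_2$ consists of the subsets of even size whose elements sum to zero.

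Give $\R^\Omega$ the form $(x,y)=\frac14\sum_ix_iy_i$. Write $e_i$ for the coordinate vectors and $\one_C=\sum_{i\in C}e_i$ for $C\subset\Omega$. For $x\in\Z^\Omega$, let $\bar x=\{i\in\Omega:x_i\text{ is odd}\}$. The lattice $K$ generated by
\[
 \one_\Omega,\qquad4e_i\quad(i\in\Omega),\qquad2\cdot\one_C\quad(C\in\RM_2)
\]
is $BW_{16}$. It has $4320$ vectors of norm $4$, and $O(K)$ permutes them transitively \cite[Chapter~4, \S~10]{SPLAG}, \cite[\S~11]{Griess}. Pairing with the generators gives
\begin{equation}\label{eq:dual}
 K^\vee=\Bigl\{x\in\Z^\Omega:\bar x\in\RM_1,\ \sum_ix_i\equiv0\pmod4\Bigr\}.
\end{equation}
Thus $2K^\vee\subset K$, and the nonzero vectors of $K^\vee$ have integral norm at least $2$. The next lemma adapts the coordinates to a given $2$-group.

\begin{lemma}\label{lem:frame}
Let $P\subset O(K)$ be a $2$-group fixing a vector $\tau\in K\setminus2K^\vee$, where $\tau^2\equiv0\pmod4$ or $\tau^2=6$. After transforming $P$ and $\tau$ by an isometry of $K$, the group $P$ acts by signed permutations of the $e_i$, its action on $\Omega$ is affine, and the following holds.
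\begin{enumerate}
\item If $\tau^2\equiv0\pmod4$, then $\tau/2\in2e_i+K^\vee$ for every $i\in\Omega$.
\item If $\tau^2=6$, then $\tau/2=\one_E$ for a set $E\in\RM_2$ with six elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Q(x)=x^2/2\bmod2$ is a nondegenerate quadratic form on $K/2K^\vee\simeq\F_2^8$, so it has at most $135$ nonzero singular vectors. Since $2K^\vee$ has minimum norm $8$, two vectors of norm $4$ in the same class are equal, opposite or orthogonal. The $32$ vectors $\pm4e_i$ lie in one class $\phi$, so they are all its vectors of norm $4$. The $O(K)$-orbit of $\phi$ therefore has $4320/32=135$ elements, and it contains every nonzero singular vector. An isometry fixing $\phi$ is a signed permutation. The underlying permutation preserves $\RM_1$ by \eqref{eq:dual}, so it is affine.

If $\tau^2\equiv0\pmod4$, move the class of $\tau$ to $\phi$.

Suppose $\tau^2=6$. On the hyperplane $\tau^\perp\subset K/2K^\vee$, adding $\tau$ changes the value of $Q$. So this hyperplane contains $63$ nonzero singular vectors, and the $2$-group $P$ fixes one of them. Move it to $\phi$. Then all $\tau_i=(\tau,4e_i)$ are even, and $t=\tau/2\in\Z^\Omega$ satisfies $\bar t\in\RM_2$ and $\sum t_i^2=6$. As $\RM_2$ has no word of weight $2$, the vector $t$ has entries $\pm1$ on a six-element set $E$ and vanishes elsewhere. No nonzero word of $\RM_1=\RM_2^\perp$ lies in $E$, so every subset of $E$ has the form $C\cap E$ with $C\in\RM_2$. Changing signs on such a set $C$ preserves $K$, so we can arrange $t=\one_E$.
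\end{proof}

\subsection{Coinvariant lattices and numerical walls}\label{sec:walls}

Let $X$ and $G$ be as in Theorem~\ref{thm:main}, and put $M=S_G(X)$. Markman \cite[Corollary~9.5]{Markman} identifies $H^2(X,\Z)$ with $v^\perp$, where $v$ is a primitive vector of norm $2n-2$ in the even unimodular lattice $\Mukai$ of signature $(4,20)$. The lattice $M$ is primitive in $\Mukai$. It is algebraic and negative definite, it has no vector of norm $-2$, and $G$ acts trivially on $A_M$; see \cite[Lemma~24]{Mongardi}, and \cite[Theorem~1.1]{FWZstable} for the last point. By the embedding lemma of Gaberdiel, Hohenegger and Volpato \cite[Appendix~B.2]{GHV}, in the primitive form of \cite[Corollary~4.19]{MM} and \cite[Lemma~1.1]{Zheng}, there is then an embedding $G\subset\Co_0$ with $S_G\simeq M(-1)$. This defines the lattice $S=S_G$ of Theorem~\ref{thm:main}.

The only further geometric input is that $M$ contains no numerical wall.

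\begin{proposition}[{\cite[Theorem~10 and Lemma~24(3)]{Mongardi}}]\label{prop:wall}
There is no vector $\rho=sv+y\in\Mukai$ with $0\leq s\leq\frac12$, $0\neq y\in M_\Q$ and $\rho^2\geq-2$.
\end{proposition}

Indeed, for projective $X$, such a vector would place $y$ or $-y$ in the Mori cone by \cite[Theorem~1]{BHT}, which builds on \cite{BM}. Then $y$ is orthogonal to no K\"ahler class, and the deformation invariance of wall divisors \cite[Theorem~1.3]{MongardiCones} extends this conclusion to every $X$. But $M$ is orthogonal to a $G$-invariant K\"ahler class. The endpoint $s=\frac12$ is included, as in \cite{BHT}; see \cite[\S~2.3]{FWZ} on a misprint in \cite[Definition~9]{Mongardi}.

\section{Short Vectors in Discriminant Classes}\label{sec:bounds}

For a discriminant class $\xi$ of a positive-definite lattice, let $\mu(\xi)$ be the least norm of a vector in $\xi$. In this section, $G$ is any subgroup of $\Co_0$ and $S=S_G$.

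\subsection{Passing to subgroups}

Let $\xi\in A_S$ have prime order $p$. Choose $x\in\xi$ and a vector $\lambda\in\Leech$ projecting to $x$. Then $t=x-\lambda$ is fixed by $G$, and
\begin{equation}\label{eq:coset}
 \xi=(t+\Leech)\cap S_\R,\qquad pt\in\Leech^G,\qquad t\notin\Leech.
\end{equation}

\begin{lemma}\label{lem:subgroup}
Let $\xi\in A_S$ have prime order $p$, and let $H\subset G$ be a subgroup such that $p\nmid[G:H]$ or $p\mid\cont(\Leech^H)$. Then $\xi$ contains a discriminant class of $S_H$ of order $p$.
\end{lemma}

\begin{proof}
We claim that $(t,u)\in\Z$ for all $u\in\Leech^H$. If $p\mid\cont(\Leech^H)$, this follows from $pt\in\Leech^H$. If $p\nmid[G:H]$, put $u'=\sum_{g\in G/H}gu\in\Leech^G$. Both $[G:H](t,u)=(t,u')=-(\lambda,u')$ and $p(t,u)$ are integers, and the claim follows.

By unimodular gluing, $t$ is the projection to $(\Leech^H)_\R$ of some $\lambda'\in\Leech$. Then $x'=t-\lambda'$ lies in $S_H^\vee$. Since $S_H\subset S$, equation~\eqref{eq:coset} shows that $x'+S_H$ has order $p$ and is contained in $\xi$.
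\end{proof}

\subsection{The case \texorpdfstring{$p=2$}{p=2}}

Two of the three types of involutions are dealt with by the following well-known bound.

\begin{lemma}\label{lem:involutions}
Every discriminant class $\xi$ of $BW_{16}$ or of $D_{12}^+(2)$ has $\mu(\xi)\leq4$.
\end{lemma}

\begin{proof}
Let $x\in K^\vee$. Adding $\one_\Omega$ if necessary, we may assume $|\bar x|\leq8$. Every subset of $\Omega$ differs from a word of $\RM_2$ in at most two points, so $x\equiv\one_{\bar x}+2\cdot\one_C\pmod K$ with $|C|\leq2$. Reducing the entries modulo $4$ gives a vector of norm at most $\frac14(8+2\cdot4)=4$.

The discriminant classes of $D_{12}^+(2)$ are the cosets of $D_{12}^+$ in $\frac12D_{12}^+$. Modulo $D_{12}$, a vector with entries in $\frac14+\frac12\Z$ reduces to one with entries $\pm\frac14$, apart from at most one entry $\pm\frac34$. A vector in $\frac12\Z^{12}$ has at most six nonintegral entries after adding $(\frac12,\ldots,\frac12)$ if necessary. It then reduces to $(1,0,\ldots,0)$, or to a vector with at most six entries $\pm\frac12$ and the others zero. After scaling by $2$, all these norms are at most $3$.
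\end{proof}

The third type leads to a problem on the Barnes--Wall lattice.

\begin{proposition}\label{prop:bw}
Let $P\subset O(K)$ be a $2$-group, and let $V$ be the orthogonal complement of $K^P$ in $K_\R$. Let $\tau\in K^P$ satisfy $\tau^2\equiv0\pmod4$ or $\tau^2=6$, and put $t=\tau/2$. If $Y=(t+K^\vee)\cap V$ is nonempty, then it contains a vector $y$ such that
\[
 y^2\leq2,\qquad\text{or}\qquad y^2=\tfrac52\ \text{ and }\ y\in t+K.
\]
\end{proposition}

\begin{proof}
If $t\in K^\vee$, take $y=0$. Otherwise use the coordinates of Lemma~\ref{lem:frame}, in which $Y\subset\Z^\Omega$. Let
\[
 Z=\{j\in\Omega:ge_j=-e_j\text{ for some }g\in P\}.
\]
The fixed space of $P$ has a basis consisting of one signed sum $\sum_{i\in O}\pm e_i$ for each orbit $O\subset\Omega\setminus Z$. Call $B\subset\Omega$ \emph{balanced} if it meets each of these orbits in an even number of points. If $x\in V\cap\Z^\Omega$, then $\bar x$ is balanced. Conversely, if $B$ is balanced, then $V$ contains a vector $y_B$ with entries $\pm1$ on $B$ and $0$ elsewhere. Its norm is $|B|/4$, and its signs on $B\cap Z$ may be chosen freely.

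\smallskip
\emph{Case 1: $Z=\varnothing$.} Every vector of $V\cap\Z^\Omega$ now has even coordinate sum. Let $y\in Y$ and $B=\bar y$. Applying this remark to $(y-y_B)/2$ gives $y-y_B\in K^\vee$ by \eqref{eq:dual}, so $y_B\in Y$. It thus suffices to find $y\in Y$ with $|\bar y|\leq8$.

Since $Y$ is a coset of $K^\vee\cap V$, the sets $\bar y$ with $y\in Y$ form an affine subspace of $\F_2^\Omega$. A point fixed by $P$ lies in none of them, because they are balanced. If $gi\neq i$ for some $g\in P$, choose an affine hyperplane $C\subset\Omega$ containing exactly one of $i$ and $g^{-1}i$. Then $\one_C-g\one_C\in K^\vee\cap V$ has odd $i$-th entry, so $i$ lies in exactly half of the sets $\bar y$. The average size of these sets is therefore at most $8$.

\smallskip
\emph{Case 2: $Z\neq\varnothing$ and $\tau^2\equiv0\pmod4$.} Take $y=2e_j$ with $j\in Z$.

\smallskip
\emph{Case 3: $Z\neq\varnothing$ and $t=\one_E$.} Here $P$ permutes the vectors $e_a$ with $a\in E$, so $E\cap Z=\varnothing$. The six points of $E$ sum to zero, and no four of them do. Hence $\{a,b,c\}\mapsto a+b+c$ identifies the ten partitions of $E$ into two triples with the ten points of $\Omega\setminus E$. This bijection commutes with the affine action of $P$. We make two observations.
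\begin{enumerate}
\item[(a)] \emph{The sum $j$ of a $P$-invariant triple $I\subset E$ lies in $Z$.} Otherwise $u=2\cdot\one_{I\cup\{j\}}$ lies in $K^P$ and has $(t,u)=\frac32$, whereas $Y\neq\varnothing$ forces $(t,K^P)\subset\Z$.
\item[(b)] For distinct $a,b\in E$, let $B_{ab}=\{a+b+c:c\in E\}$. This set consists of $a$, $b$ and the four partitions that keep $a$ and $b$ together. \emph{If $B_{ab}$ is balanced and meets $Z$, we are done.} Indeed, $B=B_{ab}$ is a translate of $E\in\RM_2$, so it differs from $E$ by a word of $\RM_1$. After changing one sign on $B\cap Z$ if necessary, \eqref{eq:dual} gives $y_B\in t+K^\vee$, and $y_B^2=\frac32$.
\end{enumerate}
Fix $j\in Z$, and let $E=I\sqcup J$ be the corresponding partition. Since $P$ is a $2$-group, there are three possibilities for its orbits on $E$.

Suppose that $P$ fixes $E$ pointwise. Then $Z=\Omega\setminus E$ by (a), and we take $y=\one_Z=\one_\Omega-t$. This vector has norm $\frac52$ and lies in $-t+K=t+K$.

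Suppose that the orbits are $\{o\}$, $\{o'\}$ and $\{a,b,c,d\}$. Choose the labels so that $a$ and $b$ lie both in $I$ or both in $J$. Then $j\in B_{ab}$, and
\[
 B_{ab}=\{a,\,b\}\sqcup\{o+o'+c,\ o+o'+d\}\sqcup\{o+a+b,\ o+c+d\}.
\]
A transitive $2$-group on four points contains a $4$-cycle or the three double transpositions, so it maps $\{a,b\}$ to $\{c,d\}$. Each displayed pair therefore lies in one orbit. Thus $B_{ab}$ is balanced, and (b) applies.

Suppose finally that $E$ contains an orbit of size two. For each such orbit $\{a,b\}$, the set $B_{ab}$ is $P$-invariant. Its fixed points are the sums $a+b+c$ with $c\in E$ fixed, and they lie in $Z$ by (a). Its other orbits have even size, so $B_{ab}$ is balanced. By (b), we may assume that none of these sets meets $Z$. Then $P$ has no fixed point in $E$, and $I$ contains exactly one point of each orbit of size two in $E$. The orbit sizes on $E$ are $2,2,2$ or $2,4$, so $I$ contains exactly half of every orbit in $E$. Hence
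\[
 y=\one_I-\one_J+2e_j=2\cdot\one_{I\cup\{j\}}-t
\]
lies in $V$ and in $t+K$, and $y^2=\frac52$.
\end{proof}

\begin{proposition}\label{prop:two}
Every class $\xi\in A_S$ of order $2$ has $\mu(\xi)\leq4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:subgroup}, we may assume that $G$ is a $2$-group. It is nontrivial because $A_S\neq0$. Take $t$ as in \eqref{eq:coset}, and put $\tau=2t\in\Leech^G$. If $\tau^2\equiv2\pmod4$, let $w$ be as in \eqref{eq:six}. When $w\in S$, the class $\xi$ contains $w/2$, and we are done. When $w\in\Leech^G$, we may replace $t$ by $w/2$. So we assume that $\tau^2\equiv0\pmod4$ or $\tau^2=6$.

Let $z$ be a central involution of $G$. It fixes $\tau\neq0$, so Lemma~\ref{lem:elements}(1) applies. If $\Leech^z$ is $E_8(2)$ or $D_{12}^+(2)$, then its content is even. In that case $\xi$ contains a discriminant class of $S_z$ by Lemma~\ref{lem:subgroup}, and Lemma~\ref{lem:involutions} gives the bound.

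Otherwise, identify $\Leech^z$ with $K$. Since $z$ is central, $G$ acts on $K$, and $K^G=\Leech^G$. Let $P$ be the image of $G$ in $O(K)$, and let $Y$ be as in Proposition~\ref{prop:bw}. The projection of $\xi$ to $K_\R$ lies in $Y$, so $Y\neq\varnothing$. Take the vector $y\in Y$ given by that proposition. By unimodular gluing, the vectors $u\in(S_z)_\R$ with $y+u\in t+\Leech$ form a coset of $S_z\simeq E_8(2)$. For each of them, $y+u$ is orthogonal to $\Leech^G$, and so lies in $\xi$. If $y^2\leq2$, the covering radius of $E_8(2)$ lets us choose $u^2\leq2$. If $y^2=\frac52$ and $y\in t+K$, we choose $u=0$. In both cases $(y+u)^2\leq4$.
\end{proof}

\subsection{The case \texorpdfstring{$p=3$}{p=3}}

We first treat a single element. As in \cite[Lemma~3.7]{FWZ}, we look at the class of $3x$ modulo $2\Leech$.

\begin{lemma}\label{lem:cyclic}
If $g\in\Co_0$ has order $3$, then every class $\xi\in A_{S_g}$ has $\mu(\xi)\leq4$.
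\end{lemma}

\begin{proof}
The projection of $\lambda\in\Leech$ to $(\Leech^g)^\vee$ is $\frac13(\lambda+g\lambda+g^2\lambda)$, of norm $\frac13(\lambda^2+2(\lambda,g\lambda))$. Hence all norms in $(\Leech^g)^\vee$ and in $S_g^\vee$ lie in $\frac23\Z$, and $3S_g^\vee\subset S_g$.

Let $x$ be a shortest vector of $\xi$, and suppose $x^2>4$. Let $w$ be any shortest vector of $3x+2\Leech$, so $w^2\leq8$. Write $w=w'+w''$ with $w'\in x+2S_g^\vee$ and $w''\in2(\Leech^g)^\vee$. If $w''=0$, then $\pm w-3x\in2S_g$, so both vectors $(\pm w-x)/2$ lie in $\xi$. Their average norm is $(w^2+x^2)/4<x^2$, which is impossible. Hence $(w'')^2\geq\frac83$.

The vectors $y_\pm=(x\pm w')/2$ lie in $S_g^\vee$. By \eqref{eq:action}, the three vectors $g^iy_++y_-$ lie in $\xi$, and their average norm is $y_+^2+y_-^2=(x^2+(w')^2)/2$. Therefore
\[
 4<x^2\leq(w')^2\leq w^2-\tfrac83.
\]
It follows that $w^2=8$ and $x^2\in\{\frac{14}3,\frac{16}3\}$. Since $9x^2\equiv w^2\pmod4$, we get $x^2=(w')^2=\frac{16}3$. All three vectors $g^iy_++y_-$ then have norm $x^2=y_+^2+y_-^2$, so $(g^iy_+,y_-)=0$ for all $i$. As $g-g^{-1}$ is skew-adjoint,
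\[
 0=4\bigl((g-g^{-1})y_+,y_-\bigr)=-2(gx-g^{-1}x,w).
\]
This holds for every choice of $w$, and these vectors span $\Leech_\R$ by Lemma~\ref{lem:modtwo}. Thus $g^2x=x$, which forces $x=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:three}
Suppose that $T=\Leech^G$ has rank at least $4$ and odd content greater than $1$. Then $\cont(T)=3$, and every class $\xi\in A_S$ of order $3$ has $\mu(\xi)\leq4$.
\end{proposition}

\begin{proof}
For the first assertion we follow \cite[Lemma~3.8]{FWZ}. Choose $u_1,u_2\in T$ with $(u_1,u_2)$ odd. One of $u_1$, $u_2$, $u_1+u_2$ has norm congruent to $2$ modulo $4$. Call it $\tau$, and take $w$ as in \eqref{eq:six}. Like $\tau$, the vector $w$ has odd inner product with $u_1$ or $u_2$, so $w\notin S$. Hence $w\in T$ and $\cont(T)\mid6$, which gives $\cont(T)=3$. In particular, $T(\frac13)$ is an even lattice.

Next, $G$ has no element $g$ of order $9$. Otherwise Lemma~\ref{lem:elements}(3) would give $\rk\Leech^g=4$, so $T=\Leech^g$ and $S=S_g$. Since $(1-g)S^\vee\subset S$, we would have
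\[
 \det T=|A_S|\leq\det(1-g|_S)=\Phi_3(1)\Phi_9(1)^3=3^4.
\]
Then $T(\frac13)$ would be a definite even unimodular lattice of rank $4$, and no such lattice exists.

If some $g\in G$ has order $3$ and trace $0$, then $3\mid\cont(\Leech^g)$, and the bound follows from Lemmas~\ref{lem:subgroup} and~\ref{lem:cyclic}. We may thus assume that every nontrivial element of a Sylow $3$-subgroup $P\subset G$ has order $3$ and trace $6$ or $-3$.

By Lemma~\ref{lem:subgroup}, $\xi$ contains a discriminant class of $S_P$. Let $x$ be a shortest vector of that class. For $1\neq g\in P$, let $x_g\in S_g^\vee$ be the projection of $x$ to $(S_g)_\R$. Since $S_g\subset S_P$, the vector $x_g$ is shortest in $x_g+S_g$. Moreover, $(x-gx)^2=3x_g^2$. This is at most $8$ if $\tr g=6$, by the covering radius of $K_{12}$, and at most $12$ if $\tr g=-3$, by Lemma~\ref{lem:cyclic}. Hence
\begin{equation}\label{eq:trace}
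 (x-gx)^2\leq\tfrac49(24-\tr g)\qquad\text{for all }g\in P,
\end{equation}
the case $g=1$ being trivial. Averaging over $P$ gives $2x^2\leq\frac49(24-\rk\Leech^P)\leq\frac{80}9$, so $x^2<\frac{14}3$.

Finally, take $t\in\frac13T$ as in \eqref{eq:coset}. Then $t^2\in\frac23\Z$ and $x^2+t^2=(x-t)^2\in2\Z$. So $x^2\in\frac23\Z$, and therefore $x^2\leq4$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the notation of \S\ref{sec:walls}, and put $T=\Leech^G$ and $R=M^\perp\subset\Mukai$. Since $M\simeq S(-1)$ is negative definite, $\rk S\leq20$. Both $T$ and $R$ have rank $24-\rk S\geq4$, and unimodular gluing gives $A_T\simeq A_S\simeq A_R$. In particular, $\rk S+\ell(A_S)\leq24$.

Suppose that equality holds. Then $\cont(T)>1$ by \eqref{eq:content}. Let $p$ be the smallest prime dividing $\cont(T)$. By Proposition~\ref{prop:two} if $p=2$, and by Proposition~\ref{prop:three} if $p$ is odd, every class of order $p$ in $A_S$ contains a vector of norm at most $4$.

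By \eqref{eq:content} again, $p$ divides $\cont(R)$. As $v\in R$ is primitive, $v/p$ defines a class of order $p$ in $A_R$. The corresponding class of $A_M$ has order $p$, so it contains a vector $y\neq0$ with $y^2\geq-4$. Then $\rho=v/p+y$ lies in $\Mukai$, and
\[
 \rho^2=\frac{2n-2}{p^2}+y^2>-4.
\]
Since $\Mukai$ is even, $\rho^2\geq-2$. This contradicts Proposition~\ref{prop:wall}.
\end{proof}

Together with the constructions of Huybrechts and Mongardi recalled in the introduction, Theorem~\ref{thm:main} recovers the existence criterion of \cite[Corollary~4.8]{FWZ}. By \eqref{eq:content}, it can be put as follows.

\begin{corollary}
Let $G\subset\Co_0$. The $G$-lattice $S_G(-1)$ is the coinvariant lattice of a faithful symplectic action of $G$ on a manifold of $K3^{[n]}$ type, for some $n\geq2$, if and only if $\Leech^G$ has rank at least $4$ and content $1$.
\end{corollary}

\end{document}
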